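\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{ba}{Black Box Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\hW}{\widehat{W}}

\title{Optimal Reductions for Subadditive Hadamard Functions\\ on Implicit Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an implicitly given $n\times n$ matrix, and let $g$ be even, subadditive, non-negative and zero at the origin. Braverman, Roytman and Vorsanger showed how to $(1\pm\eps)$-approximate $\sum_{i,j}g(a_{ij})$ from two black boxes: an accurate one for sums of rows, and an $r(n)$-approximation for submatrices. Their reduction makes $O(r^4(n)\eps^{-5}\log^8 n)$ calls to the first. We remove the second black box and make $O(\eps^{-2}\log n)$ calls to the first, only $O(\eps^{-1}\log n)$ of which need accuracy of order $\eps$. Both counts are optimal for $\eps\ge n^{-0.49}$, even if the second black box is free.

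For measuring independence in a stream of $m$ pairs we remove both black boxes: $O(\eps^{-2}\log^3 n\log m)$ bits suffice for every such $g$. For the $L_p$ distance with $0<p\le1$, we use $O(\eps^{-2}\log n\log\log n\log(nm))$ bits. For $L_1$ this improves their bound of $O(\eps^{-7}\log^{12}n\log^2(nm/\eps))$, and the dependence on $\eps$ is optimal.
\end{abstract}

\section{Introduction}

How far two columns of a table are from being independent is a basic question in statistics and in databases. In the streaming model it has an unusual feature. The matrix whose norm we want contains the outer product of two frequency vectors, so it is not a linear function of the stream, and a general linear sketch of it cannot be maintained. Such a matrix is called \emph{implicit}. We can still sketch the sum of any prescribed set of its rows, and the task is to recover the total weight of the rows from such sums.

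Braverman, Roytman and Vorsanger~\cite{BRV} gave a general reduction for this task. It applies to every even, subadditive, non-negative function $g$ with $g(0)=0$, applied entrywise (a \emph{Hadamard function}). We call these functions \emph{admissible}. Their reduction needs a rough estimator for the whole matrix in addition to a sketch for sums of rows, and its overhead is a large polynomial in $\log n$ and $1/\eps$. In this paper we show that the rough estimator is unnecessary and determine the optimal overhead.

\subsection*{Motivating Problem}

\begin{problem}\label{prob:ind}
A stream consists of $m\ge2$ pairs $(i_t,j_t)\in[n]^2$. Let $f_{ij}$ be the number of occurrences of $(i,j)$, let $f_{i*}=\sum_jf_{ij}$ and $f_{*j}=\sum_if_{ij}$, and put
\[
a_{ij}=\frac{f_{ij}}{m}-\frac{f_{i*}f_{*j}}{m^2}.
\]
In one pass, compute a $(1\pm\eps)$-approximation of $\sum_{i,j}g(a_{ij})$.
\end{problem}

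For $g(x)=|x|$ this is the $L_1$ distance between the joint distribution and the product of its marginals. As Indyk and McGregor~\cite{IM08} observed, three running sums give any bilinear measurement of this matrix:
\begin{equation}\label{eq:bilinear}
\alpha^{T}A\beta=\frac1m\sum_t\alpha_{i_t}\beta_{j_t}-\frac1{m^2}\Big(\sum_t\alpha_{i_t}\Big)\Big(\sum_t\beta_{j_t}\Big).
\end{equation}

\subsection*{Contributions and Techniques}

\begin{enumerate}
\item \emph{An optimal reduction.} The sketch for sums of rows suffices by itself, and $O(\eps^{-2}\log n)$ calls to it are enough (Theorem~\ref{thm:main}). If a call of accuracy $\eta$ costs $s\eta^{-2}$ bits, the calls cost $O(s\eps^{-3}\log n)$ in total, compared with $O(s\,r^4(n)\eps^{-7}\log^8n)$ in~\cite{BRV}. The number of calls and their total cost are both optimal, already for $g(x)=|x|$ (Theorem~\ref{thm:lower}).

\item \emph{Independence without black boxes.} Problem~\ref{prob:ind} can be solved for every admissible $g$ in $O(\eps^{-2}\log^3n\log m)$ bits, by a sketch that does not depend on $g$ (Theorem~\ref{thm:allg}).

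\item \emph{Nearly optimal space for $L_p$.} For $g(x)=|x|^p$ with $0<p\le1$, we use $O(\eps^{-2}\log n\log\log n\log(nm))$ bits (Theorem~\ref{thm:lp} and Table~\ref{tab}). In the usual range of parameters this is within a factor $O(\log n\log\log n)$ of the lower bound. We do not know whether that factor is needed.
\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Work & Memory in bits\\ \hline
Braverman and Ostrovsky~\cite{BO10} & $O((\eps^{-1}\log(nm))^{1024})$, as reported in~\cite{BRV}\\
Braverman, Roytman and Vorsanger~\cite{BRV} & $O(\eps^{-7}\log^{12}n\log^2(nm/\eps))$\\
Li, Woodruff and Yasuda~\cite{LWY} & $(\eps^{-1}\log n)^{O(1)}$ for $m=n^{O(1)}$\\
Theorem~\ref{thm:lp} & $O(\eps^{-2}\log n\log\log n\log(nm))$\\ \hline
Lower bound, from~\cite{KNW} & $\Omega(\min\{n,m,\eps^{-2}\log(\eps^2m)\})$\\ \hline
\end{tabular}
\caption{$(1\pm\eps)$-approximation of the $L_1$ distance from independence for pairs.}
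\label{tab}
\end{table}

Earlier reductions hash the rows until each heavy row dominates its bucket, and then measure it. We never identify a row. The weight of the sum of a random set of rows, divided by the sampling rate, tends to the answer as the rate tends to zero. We write this limit as a telescoping sum over rates, and estimate each increment from one random set split into four parts. The increments are arranged to vanish whenever two of the parts are empty. Their variances are then summable, and they decay fast enough that accurate calls are rarely needed.

Theorem~\ref{thm:lower} shows that a sketch of cost $\eta^{-2}$, used as a black box, cannot give better than $\eps^{-3}$. Our applications reach $\eps^{-2}$ by using unbiased estimators that share their randomness across the four parts.

\subsection{Related Work}

Indyk and McGregor~\cite{IM08} introduced Problem~\ref{prob:ind} and gave an $O(\log n)$-approximation for $L_1$. Braverman and Ostrovsky~\cite{BO10} gave the first $(1\pm\eps)$-approximation. The closest work since~\cite{BRV} is by Li, Woodruff and Yasuda~\cite{LWY}, who handle $q$-tuples in space $2^{O(q^2)}(\eps^{-1}q\log n)^{O(q)}$. They also treat distance measures that have a polylogarithmic sketch and satisfy an approximate triangle inequality, including $L_p$. Sums of norms of rows can also be sketched by the methods of~\cite{ADIW} and by precision sampling~\cite{AKO}. These works descend from the subsampling method of Indyk and Woodruff~\cite{IW05} and have overhead polynomial in $\eps^{-1}\log n$. To our knowledge, none gives the dependence $\eps^{-2}$ for the $L_1$ distance from independence. Our results concern pairs only.

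Several of our ingredients are known. Telescoping over sampling rates appears in Recursive Sketches~\cite{BO13}. Our four-part combination is a Richardson extrapolation, and our allocation of samples to accuracies is multilevel Monte Carlo~\cite{Giles}. For vectors, Wang~\cite{Wang} avoids isolating coordinates in a different way, through the harmonic decomposition of $g$. We use Indyk's stable sketches~\cite{Indyk}, an unbiased estimator for them in the spirit of Li~\cite{Li}, and a rough estimate followed by a fine one as in~\cite{KNW}. Our lower bound averages over an unknown density, as do the lower bounds for non-adaptive group testing estimation~\cite{BCHHO}.

\section{Problem Definition and Notation}

Fix an admissible $g$ and an $n\times n$ matrix $A$. The \emph{weight} of row $i$ is $u_i=\sum_jg(a_{ij})$. For $S\subseteq[n]$ put
\[
u(S)=\sum_{i\in S}u_i,\qquad F(S)=\sum_jg\Big(\sum_{i\in S}a_{ij}\Big),\qquad W=u([n])=\|g[A]\|_1 .
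\]
Our goal is to approximate $W$. The two black boxes of~\cite{BRV} are as follows.

\begin{ba}[BA1]
Given $S$, an accuracy $\eta$ and a failure probability $\delta$, return a $(1\pm\eta)$-approximation of $F(S)$ except with probability $\delta$. Its space is $SPACE1(n,\delta,\eta)$.
\end{ba}

\begin{ba}[BA2]
Given $S$, return an $r(n)$-approximation of $u(S)$.
\end{ba}

A set is passed to a black box as a membership test. Calls use independent coins, so the distribution of an answer depends only on $A$ and the arguments of the call. A reduction is \emph{non-adaptive} if it chooses all calls before seeing any answer, which lets the calls run in parallel in one pass.

We assume $n\ge4$ and $1/n\le\eps\le1/2$. For smaller $\eps$ one can call BA1 on each row, or store all the frequencies in Problem~\ref{prob:ind}, within the total bounds that we claim. The letter $C$ denotes a constant that may change from line to line. We fix a sufficiently large integer constant $C_0$ and set
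\[
L=\lceil\log_2(n/\eps)\rceil+C_0,\quad K=\lceil\log_2(1/\eps)\rceil+C_0,\quad \eta_k=2^{-k-1},\quad \omega_k=(1+\min\{k,K-k\})^2 .
\]
We do not charge for evaluating $g$. Relative precision $n^{-O(1)}$ suffices for all final arithmetic.

\begin{theorem}\label{thm:main}
For every admissible $g$ there is a non-adaptive reduction to BA1 alone that returns a $(1\pm\eps)$-approximation of $W$ with probability at least $0.9$. For $0\le k\le K$ it makes $O(\omega_k\eta_k\eps^{-2}\log n)$ calls of accuracy $\eta_k$, all with $\delta=\Theta(\eps^2/\log n)$, and it uses $O(\log^2n)$ further bits. In particular:
\begin{enumerate}
\item It makes $O(\eps^{-2}\log n)$ calls, of which $O(\eps^{-1}\log n)$ have accuracy $O(\eps)$.
\item If $SPACE1(n,\delta,\eta)\le s\eta^{-\beta}$ for a constant $\beta\ne1$, its space is $O(s\,\eps^{-\max\{2,1+\beta\}}\log n+\log^2n)$.
\end{enumerate}
\end{theorem}

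\begin{theorem}\label{thm:lower}
Let $g(x)=|x|$, $\eps^2n\ge2$ and $320\eps\le\eta\le1/2$. Suppose a non-adaptive reduction returns a $(1\pm\eps)$-approximation of $W$ with probability at least $2/3$, for every matrix and every implementation of the black boxes. Then it makes $\Omega(\eta\eps^{-2}\log(\eps^2n))$ calls to BA1 with accuracy smaller than $\eta$. This holds even if the black boxes never fail and unlimited calls to BA2 with $r(n)=2$ are allowed.
\end{theorem}

Take $\eta=1/2$ and $\eta=320\eps$. For $n^{-0.49}\le\eps\le1/640$, both counts in item~1, and the total cost of the calls in item~2, are then optimal up to constant factors.

\begin{definition}[Lipschitz Set Function]
A function $f$ on subsets of $[n]$ is \emph{$u$-Lipschitz} if $f(\emptyset)=0$ and $|f(S)-f(S')|\le u(S\triangle S')$ for all $S,S'$.
\end{definition}

Evenness and subadditivity give $|g(x+y)-g(x)|\le g(y)$. Hence $F$ is $u$-Lipschitz. Also $F\ge0$ and $F(\{i\})=u_i$.

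\begin{definition}[Samples and Splits]
Fix binary vectors $e_1,\dots,e_n$ of length $O(\log n)$, any four of which are linearly independent (for instance $(1,\alpha,\alpha^2,\alpha^3)$ for distinct $\alpha$ in a field of characteristic two). Let $h(i)=Me_i+b\in\mathbb F_2^\ell$, with $M$ and $b$ uniformly random.
\begin{itemize}
\item A \emph{sample of level $\ell$} is the set $h^{-1}(0)$. Its \emph{rate} is $\lambda=2^{-\ell}$.
\item A \emph{split of level $\ell\ge2$} consists of the preimages $X_1,\dots,X_4$ of the four points whose first $\ell-2$ coordinates vanish. We write $X_{ab}=X_a\cup X_b$ and $X=X_1\cup\dots\cup X_4$.
\end{itemize}
\end{definition}

The values of $h$ are 4-wise independent and uniform. Composing $h$ with a surjective affine map gives a uniformly random function of the same form. Therefore $X_a$, $X_{ab}$ and $X$ are distributed exactly as samples of levels $\ell$, $\ell-1$ and $\ell-2$.

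Our analysis needs different samples and splits to be only pairwise independent. Up to $2^B$ pairwise independent $B$-bit seeds can be generated from $2B$ bits, so all of them together take $O(\log^2n)$ bits.

\section{Subadditive Approximations}

For a set function $f$, possibly randomized, and a sample $S$ of level $\ell$, define
\[
\Psi_f(\ell)=2^\ell\,\E f(S),\qquad \Psi^*_f(\ell)=2\Psi_f(\ell)-\Psi_f(\ell-1).
\]
Since $0\le F\le u$, $F(\{i\})=u_i$ and $\Pr[S=\{i\}]\ge2^{-\ell}(1-n2^{-\ell})$, we have
\begin{equation}\label{eq:deep}
(1-n2^{-\ell})W\le\Psi_F(\ell)\le W .
\end{equation}
For a split of level $\ell$, define
\begin{align*}
R(f)&=2^{\ell-2}\Big(2\sum_af(X_a)-\frac13\sum_{a<b}f(X_{ab})\Big),\qquad
R'(f)=2^{\ell-2}\Big(\frac23\sum_{a<b}f(X_{ab})-f(X)\Big),\\
Q(f)&=f(X)-\sum_{a<b}f(X_{ab})+2\sum_af(X_a).
\end{align*}
Directly from the definitions,
\begin{equation}\label{eq:R}
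\E R(f)=\Psi^*_f(\ell),\qquad \E R'(f)=\Psi^*_f(\ell-1),\qquad R(f)-R'(f)=2^{\ell-2}Q(f).
\end{equation}
The next lemma says that $Q$ is small unless three parts are large.

\begin{lemma}\label{lem:three}
Suppose $f(\emptyset)=0$, and adding $X_b$ to any union of other parts changes $f$ by at most $r_b$. Then for every $a$,
\[
|Q(f)|\le30\max_{b<c,\ b,c\ne a}\min\{r_b,r_c\}.
\]
In particular, if $f$ is $u$-Lipschitz, then $Q(f)^2\le C\sum_{b<c,\ b,c\ne a}u(X_b)u(X_c)$.
\end{lemma}
\begin{proof}
Order the parts so that $r_1\ge\dots\ge r_4$, and let $f'(S)=f(S\cap X_{12})$. Expanding gives $Q(f')=0$. On unions of parts $|f-f'|\le2r_3$, and the absolute values of the coefficients of $Q$ sum to $15$. So $|Q(f)|\le30r_3$. At least two of the indices $1,2,3$ differ from $a$.
\end{proof}

For $x\ge0$, and $\lambda$ ranging over a geometric progression of ratio two,
\begin{equation}\label{eq:geo}
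\sum_\lambda\lambda^{-1}\min\{1,\lambda x\}^2\le4x .
\end{equation}
This follows by summing the terms with $\lambda x\le1$ and $\lambda x>1$ separately. Define
\[
v(t)=\frac1t\sum_i\min\{u_i,t\}^2 .
\]
Then $v(t/c)\le c\,v(t)$ for $c\ge1$. By~\eqref{eq:geo}, for $t$ ranging over a geometric progression of ratio two,
\begin{equation}\label{eq:v}
\sum_tv(t)\le4W .
\end{equation}

\begin{lemma}\label{lem:tail}
Let $t>0$ and $t\ge2\lambda W$. If the events $i\in S$ are pairwise independent and have probability at most $\lambda$, then $\Pr[u(S)>t]\le4\lambda v(t)/t$. For a split of rate $\lambda$, distinct $a,b,c$, and any non-negative weights $z$ of total $Z$,
\[
\E\big[\one(u(X_a)>t)\,z(X_b)z(X_c)\big]\le4(\lambda Z)^2\,\lambda v(t)/t .
\]
\end{lemma}
\begin{proof}
If $u(S)>t$, then $\sum_{i\in S}\min\{u_i,t\}\ge t$. This sum has mean at most $t/2$ and variance at most $\lambda tv(t)$, so Chebyshev's inequality gives the first claim. For the second, expand $z(X_b)z(X_c)$ over pairs $i\ne i'$. Conditioned on $i\in X_b$ and $i'\in X_c$, the first claim applies to $X_a$ by 4-wise independence.
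\end{proof}

\section{Algorithm for Summing Row Weights}

We begin with a rough estimate, which takes the place of BA2. It is proved in Appendix~\ref{app:rough}.

\begin{lemma}\label{lem:rough}
There is a non-adaptive procedure that makes $O(\log n)$ calls to BA1 with accuracy $1/2$ and has the following property. With probability at least $0.98$ over its choice of sets, any correct answers yield a number $\hW$ with $W\le\hW\le CW$.
\end{lemma}

Next we cut each weight into layers. For $1\le j\le L$ let
\[
T_j=2^{-j}\hW,\qquad \phi_j(x)=\min\{x,2T_j\}-\min\{x,T_j\},\qquad w_j=\sum_i\phi_j(u_i).
\]
If $\hW\ge W$, telescoping gives
\begin{equation}\label{eq:layers}
W-nT_L\le\sum_jw_j\le W .
\end{equation}
Let $F_k(S)$ denote the answer of BA1 with accuracy $\eta_k$, and let $N_k=\lceil C_0\omega_k2^{-k}\eps^{-2}\rceil$.

\begin{algorithm}[ht]
\caption{Sum-Row-Weights}
\begin{enumerate}
\item Run the procedure of Lemma~\ref{lem:rough} with its own randomness. If $\hW=0$, the output is $0$.
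\item In parallel, for each $1\le j\le L$ and $0\le k\le K$, draw $N_k$ splits of level $j+k+4$. For each split, call BA1 with accuracy $\eta_k$ on all $X_a$ and $X_{ab}$. If $k\ge1$, also call it with accuracy $\eta_{k-1}$ on all $X_{ab}$ and on $X$.
\item At the end, compute for each split
\[
Y_{j,0}=R(\phi_j\circ F_0),\qquad Y_{j,k}=R(\phi_j\circ F_k)-R'(\phi_j\circ F_{k-1})\quad(k\ge1).
\]
\item Return the sum over $(j,k)$ of the average of the $N_k$ copies of $Y_{j,k}$.
\end{enumerate}
\end{algorithm}

The calls do not depend on $\hW$, so the algorithm is non-adaptive. For the analysis, replace every incorrect answer of BA1 by the exact value. With our choice of $\delta$, this changes the execution with probability at most $0.01$. The distribution of $F_k(S)$ still depends only on $S$ and $k$. Condition on $W\le\hW\le CW$, and assume $W>0$.

\subsection{Variance and Bias}

Fix $j$ and write $T=T_j$, $\phi=\phi_j$ and $f=\phi\circ F$. The function $f$ is $u$-Lipschitz, is at most $T$, and vanishes when $u(S)\le T$. Moreover,
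\begin{equation}\label{eq:noise}
|\phi(F_k(S))-f(S)|\le4\eta_kT\cdot\one(u(S)>T/2).
\end{equation}
Indeed, both terms are $0$ if $F(S)\le T/2$, both are $T$ if $F(S)\ge4T$, and $\phi$ is 1-Lipschitz.

The splits used for $Y_{j,k}$ have rate $\lambda=2^{-j-k-4}$, so $T/\lambda=2^{k+4}\hW\ge2^{k+4}W$. This justifies each use of Lemma~\ref{lem:tail} below.

\begin{lemma}\label{lem:var}
$\E Y_{j,k}^2\le C2^{-k}\hW v(T_j)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tail}, $\Pr[u(X)>T/2]\le C\lambda v(T)/T$. By~\eqref{eq:noise}, replacing all answers by exact values changes $Y_{j,k}$ by a quantity whose second moment is at most
\[
C(2^{-k}T/\lambda)^2\cdot\lambda v(T)/T\le C2^{-k}\hW v(T).
\]
Now consider exact values. For $k=0$ we have $|R(f)|\le C(T/\lambda)\one(u(X)>T)$, and the same calculation applies. For $k\ge1$ the estimator equals $Q(f)/(4\lambda)$. It vanishes unless $u(X_a)>T/4$ for some $a$. By Lemmas~\ref{lem:three} and~\ref{lem:tail}, its second moment is at most
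\[
C\lambda^{-2}(\lambda W)^2\lambda v(T)/T\le C2^{-k}Wv(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bias}
$\big|\sum_{k=0}^K\E Y_{j,k}-w_j\big|\le C2^{-K}v(T_j)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:R}, the sum telescopes to $\Psi^*_{\phi\circ F_K}(j+K+4)$. So it suffices to bound $|\Psi_{\phi\circ F_K}(\ell)-w_j|$ for $\ell\in\{j+K+3,\,j+K+4\}$. By~\eqref{eq:noise} and Lemma~\ref{lem:tail}, replacing $\phi\circ F_K$ by $f$ costs at most $C\eta_Kv(T)$.

We claim that every set $S$ satisfies
\begin{equation}\label{eq:collide}
\Big|f(S)-\sum_{i\in S}\phi(u_i)\Big|\le2\sum_{i\in S}u_i\,\one\big(u(S\setminus\{i\})>T/2\big).
\end{equation}
If $u(S)\le T$, the left side is zero. Otherwise let $i^*$ be a heaviest row of $S$. Comparing both terms with $\phi(u_{i^*})$ bounds the left side by $2u(S\setminus\{i^*\})$. Every $i\ne i^*$ has $u(S\setminus\{i\})\ge u(S)/2>T/2$, which proves~\eqref{eq:collide}.

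Now let $S$ be a sample of level $\ell$, and apply Lemma~\ref{lem:tail} conditioned on $i\in S$. This gives
\[
|\Psi_f(\ell)-w_j|\le CW2^{-\ell}v(T)/T\le C2^{-K}v(T).\qedhere
\]
\end{proof}

\subsection{Space Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:v}, \eqref{eq:layers} and Lemma~\ref{lem:bias}, the bias of the output is at most $C2^{-K}W+n2^{-L}\hW\le\eps W/2$. The summands are pairwise independent. By Lemma~\ref{lem:var} and~\eqref{eq:v}, the variance is at most
\[
CW^2\sum_k\frac{2^{-k}}{N_k}\le\frac{C\eps^2W^2}{C_0}\sum_k\frac1{\omega_k}\le\frac{4C\eps^2W^2}{C_0}.
\]
Chebyshev's inequality bounds the failure probability by $0.05$ when $C_0$ is large. Together with the two earlier failure events, the total is below $0.1$.

There are $O(L(N_k+N_{k+1}))=O(\omega_k\eta_k\eps^{-2}\log n)$ calls of accuracy $\eta_k$, where $N_{K+1}=0$. Items 1 and 2 follow because $\sum_k\omega_k2^{(\beta-1)k}$ is $O(1)$ for $\beta<1$ and $O(2^{(\beta-1)K})$ for $\beta>1$, and because $\omega_k=O(1)$ when $K-k=O(1)$.
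\end{proof}

\section{Lower Bound for Black Box Reductions}

We hide one bit in each heavy row. The light rows mask these bits unless a call is both accurate and made at the right sampling rate.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta=\eta/8$ and $\gamma=10\eps/\theta\le1/4$. Let $\mathcal D$ be the set of powers of two in $[200/(\gamma^2n),\,\theta/2]$. The ratio of the endpoints is at least $4\eps^2n$, so $|\mathcal D|\ge\log_2(\eps^2n)$.

Fix $d\in\mathcal D$ and a sign $\pm$. Mark each row independently with probability $d$. Give each marked row an independent bit $b_i$ with $\Pr[b_i=1]=1/2\pm\gamma$. Only two columns are nonzero. An unmarked row is $(0,d)$, and a marked row is $(1+\theta b_i,\ d-\theta b_i)$.

Suppose $S$ has $x$ marked rows, $y$ of which have $b_i=1$. The sum of all entries in these rows is $z(S)=x+d|S|$, which does not depend on the bits. We have
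\begin{equation}\label{eq:hard}
F(S)=z(S)+2\max\{0,\theta y-d|S|\},\qquad u(S)=z(S)+2(\theta-d)y .
\end{equation}
Both lie in $[z(S),(1+2\theta)z(S)]$. Let BA2, and BA1 with accuracy at least $\eta$, return the sum of the entries whenever that is a correct answer, and the exact value otherwise. On our matrices they always return $z(S)$. The remaining calls, which we call \emph{fine}, return $F(S)$ exactly.

A fine call \emph{exposes} the marked rows of $S$ if $\theta x>d|S|$. Otherwise it too returns $z(S)$. Thus the output is determined by the coins of the reduction, the marked set, and the bits of the exposed rows.

\emph{Few rows are exposed.} Fix $S$, and put $\mu=d|S|$ and $s=\mu/(2\theta)$. The expected number of rows exposed by $S$ is $\mu\Pr[1+x'>2s]$, where $x'$ is binomial with mean at most $\mu$. For $s\ge1$, the Chernoff bound gives $\Pr[x'\ge s]\le(e\mu/s)^s=(2e\theta)^s\le2^{-s}$. So for all $s$ the expectation is at most $4\theta s2^{-s}$, and its sum over $d\in\mathcal D$ is $O(\theta)$. If there are at most $q$ fine calls, then for some $d$ the expected number of exposed rows is $O(\theta q/|\mathcal D|)$. Fix this $d$.

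\emph{Many rows must be exposed.} Let $H$ be the number of marked rows and $B$ the number of bits equal to one. By Chebyshev's inequality, with probability at least $0.98$ we have
\[
H\ge dn/2\ge100/\gamma^2\qquad\text{and}\qquad|B-(1/2\pm\gamma)H|\le\gamma H/2 .
\]
In that case~\eqref{eq:hard} gives $W\le4H$. It also shows that $W-(H+dn+(\theta-d)H)$ has sign $\pm$ and absolute value at least $\theta\gamma H/2=5\eps H>\eps W$. So the output and the marked set determine the sign with probability at least $0.6$.

The coins and the marked set do not depend on the sign, and they determine which rows are exposed. Each exposed bit contributes $O(\gamma^2)$ to the Kullback--Leibler divergence between the two cases. By Pinsker's inequality, the expected number of exposed rows is $\Omega(\gamma^{-2})$. Hence $q=\Omega(|\mathcal D|/(\theta\gamma^2))=\Omega(\eta\eps^{-2}\log(\eps^2n))$.
\end{proof}

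\section{Applications}

\subsection*{Independence for Every Admissible Function}

A \emph{rectangle sum} is a quantity $\sum_{i\in S,\,j\in Y}a_{ij}$. In Problem~\ref{prob:ind} it can be maintained exactly in $O(\log m)$ bits, by~\eqref{eq:bilinear}.

\begin{theorem}\label{thm:allg}
There is a random collection of $O(\eps^{-2}\log^3n)$ rectangles, described by $O(\log^2n)$ bits, with the following property. For every matrix $A$ and every admissible $g$, the rectangle sums yield a $(1\pm\eps)$-approximation of $W$ with probability at least $0.9$. Consequently, Problem~\ref{prob:ind} can be solved in $O(\eps^{-2}\log^3n\log m)$ bits for every admissible $g$.
\end{theorem}

For a set $S$ of rows, let $f_S(Y)=g(\sum_{i\in S,\,j\in Y}a_{ij})$, a function of a set $Y$ of columns. Using a split of the \emph{columns} of level $\ell$, put $V_2(f)=R(f)$ and $V_\ell(f)=2^{\ell-2}Q(f)$ for $3\le\ell\le L$. By~\eqref{eq:R}, and by~\eqref{eq:deep} applied to the columns,
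\begin{equation}\label{eq:inner}
\sum_{\ell=2}^L\E V_\ell(f_S)=\Psi^*_{f_S}(L)=(1\pm2n2^{-L})F(S).
\end{equation}

\begin{lemma}\label{lem:defect}
For disjoint sets of rows $S,S'$, the function $f=f_S+f_{S'}-f_{S\cup S'}$ satisfies $\sum_\ell\E V_\ell(f)^2\le Cu(S)u(S')$. Also $\sum_\ell\E V_\ell(f_S)^2\le Cu(S)^2$.
\end{lemma}
\begin{proof}
We first bound the first moments for $f_S$. The quantities
\[
D_{ab}=f_S(X_a)+f_S(X_b)-f_S(X_{ab}),\qquad D=\sum_af_S(X_a)-f_S(X)
\]
are non-negative, and $Q(f_S)=\sum_{a<b}D_{ab}-D$. Writing $\Psi=\Psi_{f_S}$, we get
\[
2^\ell\E|Q(f_S)|\le12(\Psi(\ell)-\Psi(\ell-1))+4(\Psi(\ell)-\Psi(\ell-2)).
\]
Since $0\le\Psi\le u(S)$, these bounds sum over $\ell$ to at most $20u(S)$.

Assume $u(S)\ge u(S')>0$, since $f=0$ if either weight is zero. Define column weights
\[
z_j=2\sum_{i\in S\cup S'}g(a_{ij}),\qquad z'_j=2\sum_{i\in S'}g(a_{ij}),
\]
with totals $Z\ge Z'$. Then $f$ is $z$-Lipschitz, $|f(Y)|\le z'(Y)$ for all $Y$, and $\sum_\ell2^\ell\E|Q(f)|\le CZ$. We show that these three facts imply $\sum_\ell\E V_\ell(f)^2\le CZZ'$. This also proves the claim for $f_S$, for which they hold with $z_j=z'_j=\sum_{i\in S}g(a_{ij})$.

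Clearly $V_2(f)^2\le CZ'^2$. For $\ell\ge3$ let $\lambda=2^{-\ell}$. When $z'(X)\le8\lambda Z'$, we have $Q(f)^2\le C\lambda Z'|Q(f)|$. Over all levels, this case contributes at most $CZZ'$.

Otherwise let $a$ maximize $z'(X_a)$. Then $t<z'(X_a)\le2t$ for some $t\ge2\lambda Z'$ in the progression $2^{\mathbb Z}Z'$. We have $|Q(f)|\le Ct$, and Lemma~\ref{lem:three} gives $Q(f)^2\le C\sum_{b<c,\ b,c\ne a}z(X_b)z(X_c)$. Let $v'$ be the function $v$ for the weights $z'$. By Lemma~\ref{lem:tail}, \eqref{eq:geo} and~\eqref{eq:v}, this case contributes at most
\[
C\sum_t\sum_\lambda\lambda^{-2}\min\{t,\lambda Z\}^2\,\frac{\lambda v'(t)}{t}\le CZ\sum_tv'(t)\le CZZ'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allg}]
For $2\le k\le L$, let $S_1,S_2$ be two parts of a split of the \emph{rows} of level $k$, independent of the column split. Define
\[
Y_{2,\ell}=4V_\ell(f_{S_1}),\qquad Y_{k,\ell}=2^{k-1}V_\ell(f_{S_1}+f_{S_2}-f_{S_1\cup S_2})\quad(k\ge3).
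\]
Each of these uses $O(1)$ rectangle sums. The expectations telescope in $k$. By~\eqref{eq:inner} and~\eqref{eq:deep}, their sum over $k$ and $\ell$ is $(1\pm2n2^{-L})\Psi_F(L)=(1\pm\eps/2)W$.

Since $\E[u(S_1)u(S_2)]\le4^{-k}W^2$, Lemma~\ref{lem:defect} gives $\sum_\ell\E Y_{k,\ell}^2\le CW^2$ for each $k$. The sum of all the second moments is therefore $O(LW^2)$. Average $O(\eps^{-2}L)$ copies of each $Y_{k,\ell}$, all pairwise independent, add the averages, and apply Chebyshev's inequality.
\end{proof}

\subsection*{Space Bounds for $L_p$ Independence}

\begin{theorem}\label{thm:lp}
Fix $0<p\le1$. For $g(x)=|x|^p$, Problem~\ref{prob:ind} can be solved with probability at least $0.9$ in $O(\eps^{-2}\log n\log\log n\log(nm))$ bits.
\end{theorem}

From now on constants may depend on $p$, and $\|x\|$ denotes $\sum_j|x_j|^p$. Let $\xi$ be a vector of independent standard symmetric $p$-stable variables. Then $\langle\xi,x\rangle$ is distributed as $\|x\|^{1/p}\zeta$, where $\zeta$ is one such variable~\cite{Indyk}. The variable $\zeta$ has a bounded positive density, and for all $t>0$,
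\begin{equation}\label{eq:stable}
\Pr[|\zeta|^p>t]\le C/t,\qquad\Pr[|\zeta|^p\le t]\le Ct .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
We first allow exact, fully independent stable variables. Appendix~\ref{app:bits} removes this assumption and implements Lemma~\ref{lem:rough} within the space bound. Condition on $W\le\hW\le CW$, and assume $W>0$.

\emph{The estimator.} Each split comes with its own 4-wise independent signs $\sigma_i$ and stable vectors $\xi_1,\dots,\xi_{4+D}$. Here $D=O(\log L)$ is odd, $D\ge5$ and $2^{-D}\le1/L$. Let $x_S$ be the sum of the rows $i\in S$, each multiplied by $\sigma_i$. We store the $4(4+D)$ numbers $\langle\xi_k,x_{X_a}\rangle$, using~\eqref{eq:bilinear}. For each union $S$ of parts, they determine
\[
G(S)=\kappa\min_{k\le4}|\langle\xi_k,x_S\rangle|^p,\qquad\Gamma(S)=\operatorname*{median}_{k>4}|\langle\xi_k,x_S\rangle|^p .
\]
The constant $\kappa$ is chosen so that $\E_\xi G(S)=\|x_S\|$. By~\eqref{eq:stable}, $\E_\xi G(S)^2\le C\|x_S\|^2$. Given $x_S$, the variables $G(S)$ and $\Gamma(S)$ are independent.

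If $D$ independent events have probability $q$ each, at least half of them occur with probability at most $(4q)^{D/2}$. So~\eqref{eq:stable} gives a constant $C_1$ such that, for all $T>0$,
\begin{equation}\label{eq:gate}
\|x_S\|^2\Pr_\xi[\Gamma(S)\le T]\le CT^2,\qquad\Pr_\xi[\Gamma(S)>T]\le1/L\ \text{ if }\|x_S\|\le T/C_1 .
\end{equation}
Let $t_\ell=8\cdot2^{-\ell}\hW$ and $G_\ell(S)=G(S)\,\one(\Gamma(S)>C_1t_\ell)$. For a split of level $\ell$, put
\[
Y_2=R(G_2),\qquad Y_\ell=R(G_\ell)-R'(G_{\ell-1})\quad(3\le\ell\le L).
\]
We output the sum over $\ell$ of the average of $O(\eps^{-2})$ copies of $Y_\ell$, all pairwise independent. This uses $O(\eps^{-2}LD)$ bilinear measurements.

\emph{Bias.} By~\eqref{eq:R}, $\sum_\ell\E Y_\ell=\Psi^*_{G_L}(L)$. Inequality~\eqref{eq:deep} holds for the function $S\mapsto\|x_S\|$, by the same proof, and hence for $G$. By~\eqref{eq:gate}, $0\le\E_\xi[G(S)-G_L(S)]\le Ct_L$, and the difference is zero if $S$ is empty. A sample of level $\ell$ is nonempty with probability at most $n2^{-\ell}$. So the bias is at most $Cn2^{-L}\hW\le\eps W/4$.

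\emph{Variance.} We show that $\sum_\ell\E Y_\ell^2\le CW^2$; Chebyshev's inequality then finishes the proof. Clearly $\E Y_2^2\le CW^2$. Let $\ell\ge3$ and $\lambda=2^{-\ell}$.

If $u(X)\le t_\ell$, then $Y_\ell=0$ unless one of eleven medians exceeds $C_1t_\ell$. By~\eqref{eq:gate}, this case contributes at most $C(t_\ell/\lambda)^2/L\le CW^2/L$ to $\E Y_\ell^2$.

On the event $u(X)>t_\ell$, compare $4\lambda Y_\ell$ with $Q(G)$. The difference is a bounded combination of terms $G(S)\one(\Gamma(S)\le T)$ with $T\le2C_1t_\ell$. By~\eqref{eq:gate}, each has second moment at most $Ct_\ell^2$, given the split and the signs. By Lemma~\ref{lem:tail}, these terms contribute at most
\[
C(t_\ell/\lambda)^2\,\lambda v(t_\ell)/t_\ell\le CWv(t_\ell),
\]
which sums to $O(W^2)$ by~\eqref{eq:v}. The remaining term is bounded by the next lemma, proved in Appendix~\ref{app:lp}.
\end{proof}

\begin{lemma}\label{lem:lp}
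$\sum_{\ell=3}^L4^\ell\,\E\big[Q(G)^2\,\one(u(X)>t_\ell)\big]\le CW^2$.
\end{lemma}

Finally, we explain the lower bound in Table~\ref{tab}. Kane, Nelson and Woodruff~\cite{KNW} show that, for fixed $p>0$ and $\eps\ge\min\{n,m\}^{-1/2}$, a one-pass $(1\pm\eps)$-approximation of the $L_p$ norm of $x\in\mathbb Z^n$ under $m$ updates from $\{-1,0,1\}$ needs $\Omega(\min\{n,m,\eps^{-2}\log(\eps^2m)\})$ bits.

Encode an increment of $x_j$ by the pairs $(1,j),(2,n+j)$, a decrement by $(2,j),(1,n+j)$, and a zero update by $(1,j),(2,j)$. The two nonzero rows of the resulting matrix are $\pm(x,-x)/(4m)$, so $W=4\|x\|/(4m)^p$. The same lower bound therefore holds for Problem~\ref{prob:ind}. When $n$ and $m$ are polynomially related and $\eps\ge\min\{n,m\}^{-0.49}$, Theorem~\ref{thm:lp} is within a factor $O(\log n\log\log n)$ of it.

\appendix

\section{Proof of Lemma~\ref{lem:rough}}\label{app:rough}

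For each level $3\le\ell\le\lceil\log_2n\rceil+3$, draw $N=3200$ samples, all pairwise independent. Let $\hW$ be the maximum of $2^\ell F_0(S)$ over all of them. If $W=0$ then $\hW=0$, so assume $W>0$.

For the upper bound, let $c\ge2$. By Lemma~\ref{lem:tail} and~\eqref{eq:v}, the probability that some sample has $2^\ell u(S)>cW$ is at most
\[
N\sum_\ell\frac{4v(c2^{-\ell}W)}{cW}\le\frac{16N}{c}.
\]
This is at most $0.01$ for a large constant $c$. Outside this event, $\hW\le2cW$.

For the lower bound, let $t=2^{1-\ell}W$ and $I_\ell=\{i:2t<u_i\le4t\}$. Call a sample $S$ of level $\ell$ \emph{good} if it contains some $i\in I_\ell$ with $u(S\setminus\{i\})\le t$. A good sample has $F(S)>t$, and hence $2^\ell F_0(S)>W$.

For a fixed $i\in I_\ell$, Markov's inequality and pairwise independence show that this event has probability at least $2^{-\ell-1}\ge u_i/(16W)$. The events for different $i\in I_\ell$ are disjoint. The sets $I_\ell$ cover all rows of weight greater than $W/(2n)$, and these rows have total weight at least $W/2$. So the expected number of good samples is at least $N/32=100$. Its variance is at most its mean, so a good sample exists with probability at least $0.99$. \qed

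\section{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

Write $x_b=x_{X_b}$, $U_b=u(X_b)$ and $\Omega_{bc}=\sum_j\min\{|x_{b,j}|,|x_{c,j}|\}^p$. Note that $\|x_b\|\le U_b$.

\paragraph{Averaging over the stable vectors.}
Fix the split and the signs, and let $a$ maximize $U_a$. We claim that
\begin{equation}\label{eq:Qxi}
\E_\xi Q(G)^2\le C\sum_{b<c,\ b,c\ne a}\Big(U_a\Omega_{bc}+U_a^{1/2}(U_bU_c)^{3/4}\Big).
\end{equation}
Put $y_{k,b}=|\langle\xi_k,x_b\rangle|^p$. Since $|\cdot|^p$ is subadditive, Lemma~\ref{lem:three} applies to $G$ with $r_b=\kappa\max_{k\le4}y_{k,b}$. Also $|Q(G)|\le C\min_{k\le4}\sum_by_{k,b}$. Hence
\[
Q(G)^2\le C\sum_{b<c,\ b,c\ne a}\ \sum_{k,k'\le4}\min\{y_{k,b},\,y_{k',c},\,M_{kk'}\}^2,
\]
where $M_{kk'}$ is the minimum of $\sum_{e=1}^4y_{k'',e}$ over $k''\in\{1,2,3,4\}\setminus\{k,k'\}$. This variable is independent of $\xi_k$ and $\xi_{k'}$. It is a minimum of at least two independent terms, so~\eqref{eq:stable} gives $\Pr[M_{kk'}>s]\le\min\{1,CU_a/s\}^2$. Next we show that
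\begin{equation}\label{eq:joint}
\Pr[y_{k,b}>s,\ y_{k',c}>s]\le C\Omega_{bc}/s+C\min\{1,U_bU_c/s^2\}.
\end{equation}
For $k\ne k'$ this follows from independence. For $k=k'$, let $J=\{j:|x_{b,j}|\le|x_{c,j}|\}$, and split both inner products into their parts on $J$ and off $J$. The restriction of $x_b$ to $J$ and the restriction of $x_c$ to its complement have total weight $\Omega_{bc}$. So, except with probability $C\Omega_{bc}/s$, both of these parts have $p$-th power at most $s/2$. The other two parts must then both have $p$-th power above $s/2$, and they are independent. This proves~\eqref{eq:joint}.

Using $\min\{1,x\}\le x^{3/4}$, the second moment of each minimum is at most
\[
C\int_0^\infty s\Big(\frac{\Omega_{bc}}{s}+\frac{(U_bU_c)^{3/4}}{s^{3/2}}\Big)\min\{1,U_a/s\}^2\,ds\le C\Big(U_a\Omega_{bc}+U_a^{1/2}(U_bU_c)^{3/4}\Big),
\]
which gives~\eqref{eq:Qxi}.

If $u(X)>t_\ell$, then $U_a>\tau_\ell:=2\lambda\hW$, where $\lambda=2^{-\ell}$. It remains to sum each term of~\eqref{eq:Qxi} over the levels, for fixed distinct $a,b,c$.

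\paragraph{The first term.}
Fix a column $j$ and $s>0$. Let $\nu_i=\min\{1,a_{ij}^2/s^2\}$ and $\nu=\sum_i\nu_i$. Then
\[
\one(|x_{b,j}|>s)\le\pi_b:=\big|\{i\in X_b:|a_{ij}|>s\}\big|+s^{-2}\Big(\sum_{i\in X_b,\ |a_{ij}|\le s}\sigma_ia_{ij}\Big)^2 .
\]
The signs are 4-wise independent and $X_b\cap X_c=\emptyset$, so $\E_\sigma[\pi_b\pi_c]=(\sum_{i\in X_b}\nu_i)(\sum_{i\in X_c}\nu_i)$. Thus $\E[U_a\pi_b\pi_c]\le\lambda^3W\nu^2$. Since also $\E U_a=\lambda W$,
\[
\E\big[U_a\one(|x_{b,j}|>s,\ |x_{c,j}|>s)\big]\le\lambda W\min\{1,\lambda\nu\}^2 .
\]
Multiply by $\lambda^{-2}$ and sum over the levels. By~\eqref{eq:geo}, the result is at most $4W\nu$. Now integrate against $d(s^p)$, using $\int_0^\infty\nu_i\,d(s^p)=\frac{2}{2-p}|a_{ij}|^p\le2|a_{ij}|^p$, and sum over $j$. This gives
\[
\sum_\ell\lambda^{-2}\,\E[U_a\Omega_{bc}]\le8W^2 .
\]

\paragraph{The second term.}
With $\tau=\tau_\ell$, we have
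\[
(U_bU_c)^{3/4}\le\tau^{3/2}\Big(1+\frac{U_bU_c}{\tau^2}\Big),\qquad U_a^{1/2}\one(U_a>\tau)\le\sum_{r\ge0}(2^{r+1}\tau)^{1/2}\one(U_a>2^r\tau).
\]
By both parts of Lemma~\ref{lem:tail},
\[
\lambda^{-2}\,\E\big[\one(U_a>\tau)U_a^{1/2}(U_bU_c)^{3/4}\big]\le C\hW\sum_{r\ge0}2^{-r/2}v(2^r\tau_\ell).
\]
Summing over $\ell$ with~\eqref{eq:v} gives $O(W^2)$. \qed

\section{Precision and Random Bits}\label{app:bits}

We complete the proof of Theorem~\ref{thm:lp}, following Indyk~\cite{Indyk}. The final estimate depends on the distribution of each $Y_\ell$ only through its mean and second moment, so it suffices to preserve these.

\paragraph{Clipping.}
Clip each $Y_\ell$ to $[-B,B]$, where $B=C_0\hW/\eps$. This does not increase its second moment, and it changes the mean by at most $\E Y_\ell^2/B$. The total change is at most $\eps W/10$ when $C_0$ is large.

\paragraph{Rounding.}
Let $\gamma=n^{-\Theta(1)}$ be a sufficiently small power of two. A stable variable can be coupled with an integer multiple of $\gamma$, of magnitude $\gamma^{-O(1)}$ and computed from $O(\log(1/\gamma))$ random bits, so that the two differ by more than $\gamma$ with probability at most $\gamma$~\cite{Indyk}. Use these rounded variables.

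Except with probability $O(nD\gamma)$, each $\langle\xi_k,x_S\rangle$ moves by at most $\gamma\sum_j|x_{S,j}|\le\gamma\|x_S\|^{1/p}$. Then $G(S)$ moves by $O(\gamma^pW)$. Since $\zeta$ has bounded density, some comparison of a median with its threshold changes with probability $O(D\gamma)$. So the mean and the second moment of the clipped $Y_\ell$ change by at most $n^{-c}W$ and $n^{-c}W^2$, where $c$ is as large a constant as we wish. Each running sum in~\eqref{eq:bilinear} now takes $O(\log(nm))$ bits.

\paragraph{Pseudorandomness.}
We use Nisan's generator~\cite{Nisan} in the following form. For $s\ge\log n$, it expands a seed of $O(s\log n)$ bits into $n$ blocks of $s$ bits, each computable in space $O(s\log n)$. For every branching program of width $2^s$ that reads the blocks once in order, the distribution of the final state is within $2^{-s}$ of the true one in total variation.

Fix the final matrix $A$, one split, and its signs. The $4(4+D)$ stored inner products can be computed one column at a time, with $s=O(D\log(nm))$ bits of state. So the generator preserves their joint distribution, and hence the two moments of the clipped $Y_\ell$, up to negligible error. Its seed has $O(D\log(nm)\log n)$ bits. We generate the seeds of all splits pairwise independently from twice that many bits.

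\paragraph{The rough estimate.}
Implement each call in Lemma~\ref{lem:rough} by the median of $O(\log\log n)$ values $|\langle\xi,\sum_{i\in S}A_i\rangle|^p$, where $A_i$ is row $i$, divided by the median of $|\zeta|^p$. With the same rounding and generator, a call has accuracy $1/2$ except with probability $1/(C_0\log n)$. Lemma~\ref{lem:rough} needs only a union bound over the calls, so they can all share one generator seed, chosen independently of the splits.

Altogether we store $O(\eps^{-2}LD)$ running sums of $O(\log(nm))$ bits each, and $O(D\log(nm)\log n)$ random bits. The total is $O(\eps^{-2}\log n\log\log n\log(nm))$. \qed

\end{document}
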